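\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hu}{{\mathcal H}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Or}{{\mathrm{O}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Attractor of Point Symmetric Convex Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angenent, Daskalopoulos and Sesum showed that the point symmetric convex entire
solutions of Rescaled Mean Curvature Flow with Huisken energy bounded away from $0$ and
$2$ sweep out a compact, path connected set which has the \v{C}ech cohomology of a
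point and consists of cylinders and connecting orbits. We give a short proof of their
theorem. We identify point symmetric convex sets with seminorms, and obtain both the
continuity of the extinction time and the necessary compactness from one inequality: the
extinction time is at most $1/2\pi$ times the area of any central planar section. The
proof uses no existence, uniqueness or classification theorem for noncompact flows. The
ancient ovals needed for path connectedness are produced by the argument itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Convex solutions and rescaled MCF}
Fix $n\geq1$. Let $X$ be the space of closed convex subsets of $\R^{n+1}$ with nonempty
interior, in which $C_j\to C$ means that the distance functions $d_{C_j}=\dist(\cdot,C_j)$
converge pointwise to $d_C$. By a \emph{flow} on an interval $J$ we mean a continuous
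map $t\mapsto C_t$ from $J$ to $X$ such that, in the interior of $J$, the boundaries
$\partial C_t$ form a smooth solution of Mean Curvature Flow (MCF). If $C_t$ is a flow
on $(-\infty,1)$, then
\begin{equation}\label{eq-rescale}
D_\tau=e^{\tau/2}\,C_{1-e^{-\tau}},\qquad \tau\in\R,
\end{equation}
is called an \emph{entire solution} of Rescaled Mean Curvature Flow (RMCF).

\subsection{The Huisken energy and the cylinders}
The Huisken energy of $C\in X$ is
\[
\hu(C)=(4\pi)^{-n/2}\int_{\partial C}e^{-|x|^2/4}\,dH^n .
\]
It does not change when $C$ is multiplied by a Euclidean factor. For $1\leq k\leq n$ let
$\Sigma^k\subset X$ be the set of all rotations of $B^{k+1}_{\sqrt{2k}}\times\R^{n-k}$.
Here and below, balls are closed and, unless we say otherwise, centered at the origin.
We call the members of $\Sigma^1\cup\dots\cup\Sigma^n$ \emph{cylinders}. They are
stationary under RMCF, and by Stone's computation \cite{St},
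\begin{equation}\label{eq-order}
1<\hu(\Sigma^n)<\dots<\hu(\Sigma^1)<2 .
\end{equation}
A \emph{connecting orbit} from $\Sigma^k$ to $\Sigma^\ell$ is a nonconstant entire
solution whose class in $X/\SO_{n+1}$ tends to $\Sigma^k$ as $\tau\to-\infty$ and to
$\Sigma^\ell$ as $\tau\to+\infty$.

\subsection{The invariant set}
Let $X_s=\{C\in X\mid C=-C\}$. Throughout the paper we fix numbers
\[
0<h_0<\hu(\Sigma^n),\qquad \hu(\Sigma^1)<h_1<2 .
\]
The \emph{invariant set} $I_s^n$ consists of those $C\in X_s$ for which some entire
solution satisfies $D_0=C$ and $h_0\leq\hu(D_\tau)\leq h_1$ for all $\tau$. We prove the
following theorem of Angenent, Daskalopoulos and Sesum \cite[Theorem 1.2]{ADS}.

\begin{theorem}\label{thm-main}~
\begin{enumerate}[\upshape(a)]
\item $I_s^n$ is the union of $\Sigma^1,\dots,\Sigma^n$ and of all point symmetric
connecting orbits between them.
\item $I_s^n$ is path connected.
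\item $I_s^n$ is compact.
\item $I_s^n$ is the intersection of a decreasing sequence of compact contractible
neighborhoods. Consequently $\check H^0(I_s^n)=\Z$ and $\check H^q(I_s^n)=0$ for
$q\geq1$.
\end{enumerate}
The same statements hold for $I_s^n/\SO_{n+1}$. In {\upshape(d)} the neighborhoods can
be taken in $X_s$, in the subspace $Z\subset X_s$ of sets with extinction time $1$, or
in the quotient of either space by $\SO_{n+1}$.
\end{theorem}

\subsection{Earlier work}
The proof in \cite{ADS} begins with a well-posedness theorem for arbitrary convex
initial data, whose uniqueness part adapts a maximum principle of Daskalopoulos and Saez
\cite{DS}. Compactness is then obtained by comparison with expanding solitons and with
the ancient pancake of \cite{BLT}. Part (a) uses the classification of convex
shrinkers, and part (b) uses the ancient ovals of White \cite{Wh} and
Haslhofer--Hershkovits \cite{HH}. More recently Bamler and Lai \cite{BL1,BL2} classified
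all ancient asymptotically cylindrical flows; see also Choi, Du and Zhao \cite{CDZ} for
ovals. Their results describe the connecting orbits far more precisely than
Theorem~\ref{thm-main} does, by a much deeper analysis.

We use none of these results. Apart from \eqref{eq-order}, our input on MCF is the list
of classical facts in the Appendix, and the only barriers are round spheres and dilates
of the solution itself. Three observations account for the saving.
\begin{enumerate}[-]
\item The proof never has to leave $X_s$, and $X_s$ is the cone of seminorms on
$\R^{n+1}$. Its compact subsets are given by the Arzel\`a--Ascoli theorem, it is
contracted along straight lines, and uniqueness of the flow follows from scaling.
\item The area of a planar section bounds the extinction time. Hence a thin set with
extinction time $1$ is wide in all the remaining directions, and its energy is at least
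about $2$.
\item The neighborhoods in (d) can be contracted equivariantly. Hence the rotationally
symmetric part of $I_s^n$ is connected, which forces ovals to exist and gives (b).
\end{enumerate}
We do not reprove the results of \cite{ADS} on sets without point symmetry. They are
not part of Theorem~\ref{thm-main}.

Several ingredients are borrowed. The normalization by the extinction time, and the plan
of combining a contraction of $Z$ with the semiflow, come from \cite{ADS}. That sections
of a convex flow move at least as fast as their own MCF is due to X.-J.~Wang \cite{Wa},
who used such area estimates in his study of solutions in a slab; see also Bourni,
Langford and Lynch \cite[Lemma 2.3]{BLL}. Lemmas~\ref{lem-shrink} and~\ref{lem-limit}
are variants of arguments in \cite[\S\S2--3]{BLL} and \cite[\S2]{ADS}. Uniqueness by
scaling is the familiar argument for star-shaped sets \cite{So}. The dynamical arguments
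are standard for gradient systems \cite{Ha}, and Proposition~\ref{prop-nbhd} is a concrete
form of the principle that a global attractor has the shape of its phase space
\cite{KR}. We include proofs of all of these.

\subsection{Outline of the paper}
Section~\ref{sec-space} describes $X_s$ by seminorms. In section~\ref{sec-mcf} we
construct MCF on $X_s$ and show that the flow and its extinction time are continuous.
Section~\ref{sec-semiflow} contains the energy estimate which gives compactness. In
section~\ref{sec-invariant} we identify $I_s^n$ as the attractor of RMCF on $Z$ and prove
(a) and (c). Parts (d) and (b) are proved in section~\ref{sec-topology}.

\section{The space of point symmetric convex sets}\label{sec-space}

Distance functions are $1$-Lipschitz, so their pointwise convergence is locally uniform.
It follows that
\begin{equation}\label{eq-ball}
\text{if $C_j\to C$ in $X$, a ball in the interior of $C$ lies in $C_j$ for large $j$.}
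\end{equation}
Indeed, suppose $B_{\rho+\delta}(z)\subset C$ and $B_\rho(z)\not\subset C_j$. Then
$C_j\subset\{(x-z)\cdot e\leq\rho\}$ for some unit vector $e$, and
$d_{C_j}-d_C\geq\delta$ at the point $z+(\rho+\delta)e$.

Each $C\in X_s$ contains the origin in its interior, so $C=\{p_C\leq1\}$ for a unique
seminorm $p_C$. Every seminorm arises in this way. We call $V=\ker p_C$ the \emph{axis}
of $C$, and $\dim V^\perp$ its \emph{rank}. Then $C=K\times V$, where
$K=C\cap V^\perp$ is compact. The sets of rank $0$ and $1$ are $\R^{n+1}$ and the slabs.

Let $\|\cdot\|$ be the supremum norm on the unit sphere $S^n$. The largest ball in $C$
has radius $r(C)=1/\|p_C\|$, and $p_C$ is $\|p_C\|$-Lipschitz. By the Arzel\`a--Ascoli
theorem, $\{C\in X_s\mid r(C)\geq r\}$ is compact in the metric $\|p_C-p_{C'}\|$ for
every $r>0$. This metric is $\Or_{n+1}$-invariant, and all distances in $X_s$ will refer
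to it.

\begin{lemma}\label{lem-gauge}
The metric $\|p_C-p_{C'}\|$ induces the topology of $X_s$, and $\hu$ is continuous
on~$X_s$.
\end{lemma}

\begin{proof}
Put $\delta=\|p_C-p_{C'}\|$. The point $y\in C$ nearest to $x$ satisfies $|y|\leq|x|$, so
$y/(1+\delta|x|)\in C'$. Exchanging the roles of $C$ and $C'$ as well, we get
$|d_C(x)-d_{C'}(x)|\leq\delta|x|^2$. Thus convergence of seminorms implies convergence in
$X_s$. Conversely, if $C_j\to C$ in $X_s$, then the $p_{C_j}$ are precompact by
\eqref{eq-ball}, and by what we just proved their only possible limit is $p_C$.

Write $p=p_C$. The boundary $\partial C$ is the radial graph of $1/p$ over
$S^n\cap\{p>0\}$, with area element $p^{-n-1}|\nabla p|\,d\theta$. Hence
\[
\hu(C)=(4\pi)^{-n/2}\int_{S^n}w(p)\,|\nabla p|\,d\theta,\qquad
w(s)=s^{-n-1}e^{-1/(4s^2)},\quad w(0)=0 .
\]
The function $w$ is bounded and continuous. When seminorms converge, their gradients are
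uniformly bounded and, by convexity, converge almost everywhere. Dominated convergence
finishes the proof.
\end{proof}

\section{Mean curvature flow with point symmetric initial data}\label{sec-mcf}

\subsection{Comparison with spheres}
The first lemma does not assume symmetry.

\begin{lemma}\label{lem-shrink}
Let $C_t$ be a flow on $[0,t_1]$.
\begin{enumerate}[\upshape(a)]
\item If $B_r\subset C_0$ and $2nt<r^2$, then
$\bigl(1-\sqrt{2nt}/r\bigr)C_0\subset C_t\subset C_0$.
\item Suppose that the origin is interior to $C_{t_1}$, and that one time slice has the
form $K\times V$, with $V$ a linear subspace and $K\subset V^\perp$ compact. Then
$C_t=K_t\times V$ for all $t$, where $K_t$ is a flow of compact sets in $V^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets shrink because their mean curvature is nonnegative. If $x\in C_0$ and
$\sqrt{2nt}/r<s<1$, then $C_0$ contains the ball of radius $sr$ around $(1-s)x$. By
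\eqref{eq-ball} and avoidance \ref{F-avoid}, applied to a slightly smaller concentric
sphere, the center lies in $C_t$. Let $s\searrow\sqrt{2nt}/r$.

(b) All slices contain one fixed ball $B_r$. Finitely many applications of (a) show that
each slice is contained in a dilate of every other. So each slice contains $V$ and meets
$V^\perp$ in a bounded set. A closed convex set containing $V$ is invariant under
translations along $V$.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $\sigma=r^2/2n$, and let $C^j_t$ be flows in $X_s$ on $[0,\sigma]$ with
$B_{2r}\subset C^j_0$. Then a subsequence converges uniformly on $[0,\sigma]$ to a flow
in $X_s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-shrink}(a), the seminorms $p^j_t$ of $C^j_t$ satisfy
\[
\|p^j_t\|\leq 1/r,\qquad
\bigl(1-\sqrt{2n(t-s)}/r\bigr)\,p^j_t\leq p^j_s\leq p^j_t\quad(0\leq t-s<\sigma).
\]
So a subsequence converges uniformly on $S^n\times[0,\sigma]$ to a continuous family of
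seminorms $p_t$. Put $C_t=\{p_t\leq 1\}$, and take $t_0\in(0,\sigma)$ and
$x_0\in\partial C_{t_0}$. If $y\perp x_0$, $|y|\leq r/2$, $t$ is close to $t_0$ and $j$
is large, then
\[
p^j_t(y)\leq\tfrac12,\qquad p^j_t(y+2x_0)\geq 2p^j_t(x_0)-\tfrac12>1 .
\]
Therefore the ray from $y$ in the direction $x_0$ crosses $\partial C^j_t$ exactly once,
transversally, at a height $u^j(y,t)\in(0,2|x_0|)$. The functions $u^j$ are concave in
$y$ and uniformly bounded, hence uniformly Lipschitz on $|y|\leq r/4$. By the interior
estimates \ref{F-interior} they converge smoothly near $(0,t_0)$. Thus $\partial C_t$ is a
smooth solution of MCF near $(x_0,t_0)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{prop-flow}
Each $C\in X_s$ is the initial value of a unique maximal flow $C_t$, $0\leq t<T(C)$. This
flow stays in $X_s$, and $T(C)\geq r(C)^2/2n$. If $C$ has rank at most $1$, the flow is
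constant and $T(C)=\infty$. If $C$ has rank $k+1\geq2$, then $T(C)<\infty$, and as
$t\nearrow T(C)$ the sets $(T(C)-t)^{-1/2}C_t$ converge to the cylinder in $\Sigma^k$
that has the same axis as $C$.
\end{prop}

\begin{proof}
Write $C=K\times V$. If the rank is at most $1$, take the constant flow. Otherwise
approximate $K$ by smooth point symmetric convex bodies in $V^\perp$. By
\ref{F-round} their flows are point symmetric and last until they reach the origin. By
Lemma~\ref{lem-shrink}(a) they exist on a common time interval, so Lemma~\ref{lem-limit}
yields a short flow $K_t$ starting at $K$. It is compact, and smooth for $t>0$. By
\ref{F-round} it continues until it shrinks to a round point, which is the origin by
symmetry. Put $C_t=K_t\times V$. The lower bound on its lifespan $T(C)$ follows from
Lemma~\ref{lem-shrink}(a).

Let $C'_t$ be any other flow starting at $C$. As long as the origin is interior to $C_t'$,
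Lemma~\ref{lem-shrink}(b) gives $C_t'=K_t'\times V$. For $\lambda>1$ the set $K$ lies in
the interior of $\lambda K$ in $V^\perp$, so avoidance gives
\[
K'_t\subset\lambda K_{t/\lambda^2},\qquad K_t\subset\lambda K'_{t/\lambda^2}.
\]
Letting $\lambda\searrow1$ we find $K_t'=K_t$. By continuity the origin cannot reach
$\partial C'_t$ before time $T(C)$, so the two flows agree wherever both are defined.
Finally, if $T(C)<\infty$ then $\bigcap_tC_t=V$ has no interior, so no flow extends to
time $T(C)$.
\end{proof}

By uniqueness the flow commutes with $\Or_{n+1}$, and
\begin{equation}\label{eq-scaling}
T(\lambda C)=\lambda^2\,T(C),\qquad T(C_t)=T(C)-t .
\end{equation}

\subsection{Planar sections}

\begin{lemma}\label{lem-section}
If $C\in X_s$ and $P$ is a two-dimensional linear subspace, then
\[
2\pi\,T(C)\leq\area(C\cap P).
\]
\end{lemma}

\begin{proof}
We may assume that the area is finite, so that $C\cap P$ is compact. For $0<t<T(C)$ the
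plane $P$ passes through an interior point of $C_t$. It therefore cuts $\partial C_t$
transversally, in a smooth closed convex curve. Let $e$ be the unit tangent of this
curve. Let $A$ and $H$ be the second fundamental form and the mean curvature of
$\partial C_t$, and let $\nu^P$ be the projection of its unit normal onto $P$. The curve
has curvature $\kappa=A(e,e)/|\nu^P|$, and it moves inward with speed $H/|\nu^P|$. Since
$A\geq0$, this speed is at least $\kappa$. Hence
\[
\frac{d}{dt}\area(C_t\cap P)\leq-\oint\kappa\,ds=-2\pi ,
\]
and the area remains positive for all $t<T(C)$.
\end{proof}

\subsection{Continuity of the flow}

\begin{prop}\label{prop-cont}
The function $T:X_s\to(0,\infty]$ is continuous, and $(C,t)\mapsto C_t$ is continuous on
$\{0\leq t<T(C)\}$.
\end{prop}

\begin{proof}
Let $C^j\to C$ and $t_1<T(C)$. Choose $r$ with $B_{3r}\subset C_{t_1}$ and put
$\sigma=r^2/2n$. Suppose that $C^j_s\to C_s$ for some $s\leq t_1$, as is the case for
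$s=0$. Then $B_{2r}\subset C^j_s$ for large $j$, so $T(C^j)\geq s+4\sigma$. By
Lemma~\ref{lem-limit} and uniqueness, $C^j_t\to C_t$ uniformly on $[s,s+\sigma]$. After
finitely many steps we find that $T(C^j)>t_1$ for large $j$, and that the convergence is
uniform on $[0,t_1]$. This proves that the flow is continuous and that $T$ is lower
semicontinuous.

For upper semicontinuity we may assume $T(C)<\infty$. Choose a plane $P$ through the
origin orthogonal to the axis of $C$. For $t<T(C)$, Lemma~\ref{lem-section} and
\eqref{eq-scaling} give
\[
\limsup_{j}T(C^j)\leq t+\frac1{2\pi}\lim_j\area(C^j_t\cap P)
=t+\frac1{2\pi}\area(C_t\cap P).
\]
The last area tends to zero as $t\nearrow T(C)$.
\end{proof}

\section{The semiflow defined by RMCF}\label{sec-semiflow}

\subsection{Sets with extinction time one}
Let $Z=\{C\in X_s\mid T(C)=1\}$, and let $U=\{T<\infty\}$ be the set of all $C\in X_s$ of
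rank at least $2$. By Proposition~\ref{prop-cont} and \eqref{eq-scaling}, $Z$ is closed,
$U$ is open, and
\begin{equation}\label{eq-product}
(0,\infty)\times Z\to U,\qquad(\lambda,C)\mapsto\lambda C,
\end{equation}
is a homeomorphism. For the same reasons
\[
\phi^\tau(C)=e^{\tau/2}\,C_{1-e^{-\tau}},\qquad\tau\geq0,
\]
is a continuous $\Or_{n+1}$-equivariant semiflow on $Z$.

\begin{lemma}\label{lem-Z}~
\begin{enumerate}[\upshape(a)]
\item For each $C\in Z$ the orbit $\phi^\tau(C)$ converges to a cylinder as
$\tau\to\infty$. The function $\tau\mapsto\hu(\phi^\tau(C))$ is nonincreasing, and it is
constant only if $C$ is a cylinder. In particular $\hu\geq\hu(\Sigma^n)$ on $Z$.
\item There is an $\Or_{n+1}$-equivariant homotopy $\Psi_s:Z\to Z$, $0\leq s\leq1$, from
the identity to the constant map with value $B_{\sqrt{2n}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convergence is part of Proposition~\ref{prop-flow}. For $\tau>0$ apply the
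monotonicity formula \ref{F-mono} to the compact factor, and at $\tau=0$ use
the continuity of $\hu$. If the energy is constant, the orbit is stationary and so equals
its limit.

(b) The set with seminorm $(1-s)p_C(x)+s|x|$ belongs to $U$, since it is $C$ for $s=0$
and is compact for $s>0$. Let $\Psi_s(C)$ be its projection to $Z$ under
\eqref{eq-product}.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop-compact}
The forward invariant set $M=\{C\in Z\mid\hu(C)\leq h_1\}$ is compact.
\end{prop}

\begin{proof}
Since $M$ is closed in $X_s$, it suffices to bound $r=r(C)$ from below on $M$. The ball
$B_r$ touches $\partial C$ at two points $\pm re$ with $|e|=1$, so
$C\subset\{|x\cdot e|\leq r\}$.

Let $v\in\partial C\cap e^\perp$, and let $P$ be the plane spanned by $e$ and $v$. The
section $C\cap P$ lies in the strip $|x\cdot e|\leq r$, and also between a supporting line
at $v$ and the reflected line at $-v$. These two strips intersect in a parallelogram of
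area $2r\cdot2|v|$. Since $T(C)=1$, Lemma~\ref{lem-section} gives $|v|\geq\pi/(2r)$.

Thus every $y\in e^\perp$ with $|y|<\pi/(2r)$ is interior to $C$. The line $y+\R e$ meets
$\partial C$ once on each side of $e^\perp$, at points $x$ with $|x|^2\leq|y|^2+r^2$.
Orthogonal projection does not increase area, so
\[
\hu(C)\geq 2\,e^{-r^2/4}\,(4\pi)^{-n/2}
\int_{\{y\in e^\perp,\ |y|<\pi/(2r)\}}e^{-|y|^2/4}\,dy .
\]
The right hand side tends to $2$ as $r\to0$, whereas $h_1<2$.
\end{proof}

\section{The invariant set}\label{sec-invariant}

\subsection{Entire solutions}
The definition of $I_s^n$ asks for symmetry at one time only. We first check that this
is enough.

\begin{lemma}\label{lem-entire}
Let $D_\tau$ be an entire solution with $D_0\in X_s$, and suppose that $\hu(D_\tau)$ does
not tend to $0$ as $\tau\to\infty$. Then $D_\tau$ is a complete orbit of $\phi$ in $Z$.
Every $g\in\Or_{n+1}$ that preserves $D_0$ preserves all $D_\tau$.
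\end{lemma}

\begin{proof}
Let $C_t$ be the flow in \eqref{eq-rescale}. For $t\geq0$ it is the flow of
Proposition~\ref{prop-flow}, so $T(D_0)\geq1$. If $T(D_0)>1$, the sets $C_t$ with $t<1$
contain a fixed ball. Then $D_\tau\to\R^{n+1}$, and $\hu(D_\tau)\to0$ by
Lemma~\ref{lem-gauge}. Hence $T(D_0)=1$.

By Lemma~\ref{lem-shrink}(b) we have $C_t=K_t\times V$ for all $t<1$, where $V$ is the
axis of $D_0$ and $K_t$ is compact. If $gD_0=D_0$, then $K_t$ and $gK_t$ are compact smooth
flows in $V^\perp$ that agree at $t=0$. By forward and backward uniqueness,
\ref{F-round} and \ref{F-back}, they agree at all times. Taking $g=-\mathrm{id}$ we see
that $C_t\in X_s$. Now \eqref{eq-scaling} gives $T(D_\tau)=1$ for all $\tau$.
\end{proof}

Since $\hu>h_0$ on $Z$, it follows that \emph{$I_s^n$ is the union of the complete
orbits of $\phi$ that lie in $M$.}

\subsection{The invariant set as an attractor}

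\begin{prop}\label{prop-attract}
We have $I_s^n=\bigcap_{\tau\geq0}\phi^\tau(M)$, and so $I_s^n$ is compact. If
$Q\subset Z$ is compact and $\varepsilon>0$, then for all large $\tau$ the set
$\phi^\tau(Q)$ lies in $M$ and within distance $\varepsilon$ of $I_s^n$.
\end{prop}

\begin{proof}
The compact sets $\phi^\tau(M)$ decrease with $\tau$, and their intersection $A$ clearly
contains $I_s^n$. If $C\in A$, the sets $\{C'\in\phi^j(M)\mid\phi^1(C')=C\}$, $j\geq1$,
are nonempty, compact and nested. So $C=\phi^1(C')$ for some $C'\in A$. Repeating this
produces a complete orbit in $M$ through $C$. Hence $A=I_s^n$.

The open sets $\{C\in Z\mid\hu(\phi^\tau(C))<h_1\}$ increase with $\tau$. They cover $Z$
by Lemma~\ref{lem-Z}(a) and \eqref{eq-order}, so one of them contains $Q$. Thus some
$\phi^\tau(Q)$ lies in $M$. Finally, the nested compact sets $\phi^\tau(M)$ eventually
lie in any neighborhood of their intersection.
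\end{proof}

\begin{prop}\label{prop-orbits}
The set $I_s^n$ is the union of the cylinders and the point symmetric connecting orbits.
A connecting orbit in $I_s^n$ goes from some $\Sigma^k$ to some $\Sigma^\ell$ with
$k<\ell$. Moreover $\hu<h_1$ on $I_s^n$.
\end{prop}

\begin{proof}
Let $D_\tau$ be a complete orbit in $M$. As $\tau\to\infty$ it converges to a cylinder
in some $\Sigma^\ell$. As $\tau\to-\infty$ its energy increases to a limit $\eta$. If
$D_{\tau_j}\to D$ with $\tau_j\to-\infty$, then
\[
\hu(\phi^\tau(D))=\lim_j\hu(D_{\tau_j+\tau})=\eta\qquad\text{for all }\tau\geq0 ,
\]
so $D$ is a cylinder of energy $\eta$. By \eqref{eq-order} all such limits belong to a
single $\Sigma^k$, and $k\leq\ell$. Since $M$ is compact, $\dist(D_\tau,\Sigma^k)\to0$ as
$\tau\to-\infty$. We have $\hu(D_\tau)\leq\hu(\Sigma^k)<h_1$. If $k=\ell$, the energy is
constant and the orbit is a single cylinder.

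Conversely, the cylinders are fixed points in $M$. A point symmetric connecting orbit is
a complete orbit in $Z$ by Lemma~\ref{lem-entire}, and monotonicity keeps its energy at
most $\hu(\Sigma^1)$. So it lies in $M$.
\end{proof}

\section{Topology of the invariant set}\label{sec-topology}

\subsection{Contractible neighborhoods}
For $j\geq1$ define
\[
N_j=\bigl\{C\in M\mid\dist(\phi^\tau(C),I_s^n)\leq1/j\text{ for all }\tau\geq0\bigr\}.
\]
These sets are compact, forward invariant and $\Or_{n+1}$-invariant. They decrease with
$j$, and their intersection is $I_s^n$.

\begin{prop}\label{prop-nbhd}
Each $N_j$ is a neighborhood of $I_s^n$ in $Z$, and it admits an
$\Or_{n+1}$-equivariant contraction to $B_{\sqrt{2n}}$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop-attract} to the compact set
$Q=\bigcup_{0\leq s\leq1}\Psi_s(M)$, which contains $M$. We obtain $\tau_j$ such that
$\phi^{\tau_j}(Q)\subset N_j$. Consequently $N_j$ contains
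\[
\bigl\{C\in Z\mid\hu(C)<h_1,\ \dist(\phi^\tau(C),I_s^n)<1/j
\text{ for }0\leq\tau\leq\tau_j\bigr\},
\]
which is open in $Z$ and contains $I_s^n$.

To contract $N_j$, first follow $\phi^\tau$ for $0\leq\tau\leq\tau_j$, and then follow
$\phi^{\tau_j}\circ\Psi_s$ for $0\leq s\leq1$. The first homotopy stays in $N_j$ by
forward invariance, and the second by the choice of $\tau_j$. Both are equivariant.
\end{proof}

\subsection{Path connectedness}

\begin{prop}\label{prop-path}
The set $I_s^n$ is path connected.
\end{prop}

\begin{proof}
Each $\Sigma^k$ is an orbit of $\SO_{n+1}$, hence path connected. Each point of $I_s^n$ is
joined to a cylinder by the closure of its forward orbit. So it suffices to join
$\Sigma^{m-1}$ to $\Sigma^m$ for $2\leq m\leq n$.

We work in $\R^{m+1}$, where the preceding results hold with the same $h_0,h_1$ because
of \eqref{eq-order}. Let $G=\Or_m$ act on the first $m$ coordinates. The $G$-invariant
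members of $N_j$ form a compact set. This set is preserved by the contraction of
Proposition~\ref{prop-nbhd}, and is therefore connected. The set $I^G$ of $G$-invariant
members of $I_s^m$ is the decreasing intersection of these compact connected sets, so it
too is connected.

The axis of a $G$-invariant cylinder is a $G$-invariant subspace of dimension less than
$m$. It is thus either $\{0\}$ or the last coordinate axis, and $I^G$ contains exactly two
cylinders,
\[
S_-=B^m_{\sqrt{2(m-1)}}\times\R\qquad\text{and}\qquad S_+=B^{m+1}_{\sqrt{2m}} .
\]
Being connected, $I^G$ contains a third point. The complete orbit through that point is
$G$-invariant by Lemma~\ref{lem-entire}, and so are its limit points. By
Proposition~\ref{prop-orbits} the orbit converges to $S_-$ as $\tau\to-\infty$ and to
$S_+$ as $\tau\to\infty$. Multiplying it by $\R^{n-m}$ and adding the two endpoints gives
a path in $I_s^n$ from $\Sigma^{m-1}$ to $\Sigma^m$.
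\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Parts (a), (b) and (c) are Propositions~\ref{prop-orbits}, \ref{prop-path}
and~\ref{prop-attract}. Proposition~\ref{prop-nbhd} provides the neighborhoods of part (d)
in $Z$. Since \eqref{eq-product} is a homeomorphism onto an open subset of $X_s$, the sets
\[
\widetilde N_j=\{\lambda C\mid C\in N_j,\ |\ln\lambda|\leq1/j\}
\]
are nested, compact, equivariantly contractible neighborhoods of $I_s^n$ in $X_s$, with
intersection $I_s^n$.

All these sets are $\SO_{n+1}$-invariant, the quotient map is continuous and open, and
the contractions descend to the quotient. So (a)--(d) hold there as well. Finally, the
\v{C}ech cohomology of a decreasing intersection of compact metric spaces is the direct
limit of their \v{C}ech cohomologies \cite[Chapter X]{ES}. This gives the last assertion
of (d). \qed

\appendix
\section{Classical facts about MCF}

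These are the results on MCF used above. A general reference for the first four is
\cite{ACGL}.

\begin{enumerate}[\upshape({A}1)]
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{F-avoid} \emph{Avoidance.} Two smooth properly embedded solutions of MCF,
one of them compact, remain disjoint if they are disjoint initially. A sphere of radius
$\rho$ in $\R^{n+1}$ has radius $\sqrt{\rho^2-2nt}$ after time $t$.

\item\label{F-round} \emph{Convergence to a round point} \cite{Hu1,GH}. A smooth compact
convex hypersurface $M_0\subset\R^{k+1}$, $k\geq1$, has a unique smooth evolution $M_t$.
It remains convex and contracts to a point $x_0$ at a finite time $T$, and
$(T-t)^{-1/2}(M_t-x_0)$ converges to the sphere of radius $\sqrt{2k}$. (If $M_0$ is only
weakly convex, then $M_t$ is uniformly convex for $t>0$ by the strong maximum principle.)

\item\label{F-interior} \emph{Interior estimates} \cite{EH}. If the graph of a smooth
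function $u$ on $B^n_\rho\times(a,b)$ moves by MCF and $|u|+|\nabla u|\leq L$, then on
each compact subset of the interior all derivatives of $u$ are bounded by constants
independent of $u$.

\item\label{F-mono} \emph{Monotonicity} \cite{Hu2}. Along a smooth compact solution of
RMCF in $\R^{k+1}$ with normal velocity $v$, one has
$\frac{d}{d\tau}\hu=-(4\pi)^{-k/2}\int v^2e^{-|x|^2/4}\,dH^k$.

\item\label{F-back} \emph{Backward uniqueness} \cite{Hg}. Two smooth compact solutions of
MCF on $[a,b]$ that coincide at time $b$ coincide on $[a,b]$. (The theorem in \cite{Hg}
concerns parametrized solutions. Apply it to the normal parametrizations that agree at
time $b$.)
\end{enumerate}

\end{document}
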